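\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\gsi}[1][g]{\{T_{c_jk}{#1}_j\}_{k\in\Z,\,j\in J}}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}

\title{A short proof of the lower bound for the Calder\'on sum\\
of generalized shift-invariant frames in $L^2(\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christensen, Hasannasab and Lemvig proved that the Calder\'on sum of a
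generalized shift-invariant (GSI) frame is at least the lower frame bound,
provided that $\sum_j|\hat g_j|^2$ is locally integrable off a closed null
set. We obtain this theorem from Bessel's inequality on an interval and one
choice of test function. The argument requires no upper frame bound and no
local integrability: the estimate holds at almost every point where
$\sum_j|\hat g_j|^2$ is finite. We also give a direct proof of their
construction of dual GSI frames, which avoids the characterization of duality
and the almost periodic functions behind it.
\end{abstract}

\section{Introduction}

Let $J$ be a countable index set, and write $T_cf(x)=f(x-c)$. Numbers $c_j>0$
and functions $g_j\in L^2(\R)$, $j\in J$, determine the \emph{generalized
shift-invariant (GSI) system} $\gsi$. This class of systems goes back to
Hern\'andez, Labate and Weiss~\cite{HLW} and Ron and Shen~\cite{RS}, and it
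includes wavelet systems and, up to phase factors, Gabor systems. To such a
system we attach two functions with values in $[0,\infty]$,
\begin{equation}\label{eq:CG}
  C(\gamma)=\sum_{j\in J}\frac1{c_j}|\hat g_j(\gamma)|^2,
  \qquad
  G(\gamma)=\sum_{j\in J}|\hat g_j(\gamma)|^2 .
\end{equation}
The first is the \emph{Calder\'on sum}. For a frame with bounds $A$ and $B$
one always has $C\le B$ a.e.~\cite{HLW}, whereas $C\ge A$ can fail.
Christensen, Hasannasab and Lemvig~\cite[Theorem~3.1]{CHL} proved that
$C\ge A$ a.e.\ whenever $G\in\Lloc(\R\setminus E)$ for a set $E$ whose closure
has measure zero.

Our main purpose is to give a simpler proof of that theorem. We show in a few
lines that the lower frame inequality alone implies
\begin{equation}\label{eq:key}
  A\le C+\delta G\quad\text{a.e., for every }\delta>0 .
\end{equation}
Letting $\delta\to0$ gives $C\ge A$ at almost every point where $G$ is finite.
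This contains the theorem of~\cite{CHL}, under a strictly weaker hypothesis.

The other principal result of~\cite{CHL} is a construction of dual GSI frames
from a partition of unity \cite[Theorem~5.1]{CHL}. Its original proof goes
through a characterization of dual frames under a local integrability
condition. We prove it, too, using only Fourier series on an interval.

Section~\ref{sec:prelim} contains the notation and the one lemma that we need.
The lower bound is proved in Section~\ref{sec:lower}, and
Section~\ref{sec:special} applies it to wavelet and Gabor systems. Dual frames
are treated in Section~\ref{sec:dual}.

Let us compare the argument with earlier ones. The proof in~\cite{CHL} follows
the method of Chui and Shi~\cite{CS} for wavelets. It tests the frame
inequality on intervals shrinking to a Lebesgue point, expands the frame sum by
periodization, splits $J$ into a finite part and a tail, and estimates the tail
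by counting overlaps. Barbieri, Hern\'andez and Mayeli~\cite{BHM} use the same
scheme for affine frames on locally compact abelian groups. F\"uhr and
Lemvig~\cite{FL} obtain the bound on such groups from mean values of almost
periodic functions, assuming an unconditional convergence property. We do not
address these more general settings, in which the bound can fail even for
orthonormal wavelet bases in $L^2(\R^2)$~\cite{VV}.

Both of our ingredients are classical. Lemma~\ref{lem:bessel} is the equally
spaced case of an inequality of large sieve type~\cite{MV}, and an estimate of
the same shape is used for the tail in~\cite{CHL}. Testing on a piece of the
set where the desired inequality fails is the usual argument for Gabor frames;
see~\cite{Chr}. The simplification comes from combining the two. The lemma
handles all $j$ alike, so $J$ need not be split. It also applies to arbitrary
measurable subsets of an interval, so no differentiation theorem is needed.
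In Section~\ref{sec:dual}, the use of Fourier series follows the painless
expansions of Daubechies, Grossmann and Meyer~\cite{DGM}, and the idea of
squaring the partition of unity is taken from~\cite{CHL} and its precursors
\cite{CK,Lem}.

\section{Preliminaries on GSI systems}\label{sec:prelim}

We use the Fourier transform $\hat f(\gamma)=\int f(x)e^{-2\pi i\gamma x}\,dx$,
and $|K|$ denotes Lebesgue measure. For a measurable set $S\subset\R$, let
$\check L^2(S)$ consist of the $f\in L^2(\R)$ with $\hat f=0$ a.e.\ outside
$S$. Put $e_t(\gamma)=e^{-2\pi it\gamma}$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
  \ip{f}{T_tg}=\int_\R\hat f\,\overline{\hat g}\;\overline{e_t}\,d\gamma ,
  \qquad f,g\in L^2(\R),\ t\in\R .
\end{equation}

\begin{lem}\label{lem:bessel}
Let $c,\delta>0$ and $f,g\in L^2(\R)$. If $\hat f\,\overline{\hat g}$ vanishes
outside an interval of length $\delta$, then
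\[
  \sum_{k\in\Z}|\ip{f}{T_{ck}g}|^2
  \le\Bigl(\frac1c+\delta\Bigr)\int_\R|\hat f|^2|\hat g|^2\,d\gamma .
\]
\end{lem}

\begin{proof}
We may assume that the integral is finite. Enlarge the interval to an interval
$Q$ whose length is an integer multiple of $1/c$ and at most $1/c+\delta$. The
functions $e_{ck}$, $k\in\Z$, are orthogonal in $L^2(Q)$ and have squared norm
$|Q|$. By~\eqref{eq:planch}, the assertion follows from Bessel's inequality for
$\hat f\,\overline{\hat g}\in L^2(Q)$.
\end{proof}

\section{The lower bound for the Calder\'on sum}\label{sec:lower}

We first recall why some hypothesis is necessary. The example is due to Bownik
and Rzeszotnik~\cite{BR}; see also \cite[Example~1]{CHL}.

\begin{ex}\label{ex:BR}
Fix an integer $N\ge3$. For $j=1,2,\dots$, let $t_j$ be an integer of least
modulus outside $\bigcup_{i<j}(t_i+N^i\Z)$, a set of density less than $1$. The
cosets $t_j+N^j\Z$ partition $\Z$. If $\hat\phi_m=\chi_{[m,m+1)}$, then the
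orthonormal basis $\{T_k\phi_m\}_{k,m\in\Z}$ is the GSI system with
$g_{j,m}=T_{t_j}\phi_m$ and $c_{j,m}=N^j$. Here $A=1$, but $C=1/(N-1)$ and
$G=\infty$ a.e.
\end{ex}

Divergence of $G$ turns out to be the only obstruction.

\begin{thm}\label{thm:main}
Let $S\subset\R$ be measurable and $A>0$. Suppose that
\begin{equation}\label{eq:lower}
  A\|f\|^2\le\sum_{j\in J}\sum_{k\in\Z}|\ip{f}{T_{c_jk}g_j}|^2
  \qquad\text{for all }f\in\check L^2(S).
\end{equation}
Then $C(\gamma)\ge A$ for almost every $\gamma\in S$ with $G(\gamma)<\infty$.
\end{thm}

\begin{proof}
Fix $\delta>0$, and suppose that $C+\delta G<A$ on a subset of $S$ of positive
measure. This subset meets some interval of length $\delta$ in a set $K$ with
$|K|>0$. Take $\hat f=\chi_K$. By~\eqref{eq:lower} and Lemma~\ref{lem:bessel},
\[
  A|K|\le\sum_{j\in J}\Bigl(\frac1{c_j}+\delta\Bigr)\int_K|\hat g_j|^2\,d\gamma
  =\int_K(C+\delta G)\,d\gamma<A|K|,
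\]
a contradiction. Hence $A\le C+\delta G$ a.e.\ on $S$. Now take $\delta=1/n$
and let $n\to\infty$.
\end{proof}

\begin{cor}[{\cite[Theorem~3.1]{CHL}}]\label{cor:CHL}
Let $\gsi$ be a frame for $L^2(\R)$ with lower bound $A$. If
$G\in\Lloc(\R\setminus E)$, where $|\overline E|=0$, then
\[
  A\le\sum_{j\in J}\frac1{c_j}|\hat g_j(\gamma)|^2
  \qquad\text{for a.e.\ }\gamma\in\R .
\]
\end{cor}

\begin{proof}
The hypothesis makes $G$ finite a.e., so Theorem~\ref{thm:main} applies with
$S=\R$.
\end{proof}

The version of this result for the local integrability condition (LIC)
of~\cite{HLW} also follows. The LIC with respect to a set $E$ with
$|\overline E|=0$ requires that
\[
  L(f)=\sum_{j\in J}\sum_{m\in\Z}\frac1{c_j}\int_{\supp\hat f}
  |\hat f(\gamma+m/c_j)\,\hat g_j(\gamma)|^2\,d\gamma<\infty
\]
whenever $\hat f$ is bounded and has compact support in $\R\setminus E$.

\begin{cor}[{\cite[Corollary~3.4]{CHL}}]
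If a GSI frame for $L^2(\R)$ with lower bound $A$ satisfies the LIC, then
$C\ge A$ a.e.
\end{cor}

\begin{proof}
Let $\hat f=\chi_K$ for a compact interval $K\subset\R\setminus\overline E$.
For $\gamma\in K$, the number of $m\in\Z$ with $\gamma+m/c_j\in K$ is at least
$\max\{1,\lfloor c_j|K|\rfloor\}\ge c_j|K|/2$. Thus
$\frac12|K|\int_KG\le L(f)<\infty$, and Corollary~\ref{cor:CHL} applies with
the exceptional set $\overline E$.
\end{proof}

The next example shows that Theorem~\ref{thm:main} covers frames that
Corollary~\ref{cor:CHL} does not.

\begin{ex}
Let $\nu:\R\to\N$ be measurable, and let $\hat\phi_{m,n}$ be the characteristic
function of $\{\gamma\in[m,m+1):\nu(\gamma)=n\}$. By Parseval's identity on
each interval $[m,m+1)$, the system $\{T_k\phi_{m,n}\}_{k,m\in\Z,\,n\in\N}$ is
a Parseval frame for $L^2(\R)$. Write it as a GSI system with
$g_{m,n,r}=T_r\phi_{m,n}$ and $c_{m,n,r}=n$, where $0\le r<n$. Then $C=1$ and
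$G=\nu$ a.e.

Now enumerate the rationals as $q_1,q_2,\dots$. The function
$\Phi(\gamma)=\sum_s2^{-s}|\gamma-q_s|^{-1/2}$ is locally integrable, hence
finite a.e. With $\nu=\lceil\Phi^2\rceil$ a.e., the function $G$ is finite
a.e.\ but is not integrable on any open interval.
\end{ex}

\section{Wavelet and Gabor systems}\label{sec:special}

For the classical systems, the hypothesis on $G$ takes one line to check. We
write $D_a\psi(x)=a^{-1/2}\psi(x/a)$.

\begin{cor}[\cite{CS}]
Let $a>1$ and $b>0$. If $\{D_{a^j}T_{bk}\psi\}_{j,k\in\Z}$ is a frame for
$L^2(\R)$ with lower bound $A$, then
$A\le b^{-1}\sum_{j\in\Z}|\hat\psi(a^j\gamma)|^2$ for a.e.\ $\gamma\in\R$.
\end{cor}

\begin{proof}
Here $c_j=a^jb$ and $G(\gamma)=\sum_ja^j|\hat\psi(a^j\gamma)|^2$. Since
$\int_{1\le|\gamma|<a}G=\|\psi\|^2$ and $G(a\gamma)=G(\gamma)/a$, the function
$G$ is finite a.e.
\end{proof}

The following case includes all shift-invariant systems, and in particular
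Gabor systems.

\begin{cor}[{\cite[Section~4]{CHL}}]
If~\eqref{eq:lower} holds and $M=\sup_jc_j<\infty$, then $C\ge A$ a.e.\ on $S$.
\end{cor}

\begin{proof}
We have $G\le MC$, so $G$ is finite wherever $C<A$.
\end{proof}

\begin{rem}
The translations need not form lattices. Montgomery and Vaughan~\cite{MV}
proved that
$\int_Q|\sum_rz_re_{t_r}|^2\le(1/c+|Q|)\sum_r|z_r|^2$ for every interval $Q$
and every finite sum with $|t_r-t_s|\ge c$ for $r\ne s$. By duality,
Lemma~\ref{lem:bessel} remains true when $c\Z$ is replaced by any set whose
points are at least $c$ apart. Theorem~\ref{thm:main} therefore holds, with the
same proof, when each $c_j\Z$ is replaced by a set whose points are at least
$c_j$ apart.
\end{rem}

\section{Dual pairs of GSI frames}\label{sec:dual}

This section is independent of Sections~\ref{sec:lower} and~\ref{sec:special}.
We work in the setting of \cite[Section~5]{CHL}, which consists of the
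following data.

\begin{enumerate}
\item[I)] The set $S$ is a union of disjoint intervals $S_i$,
  $i\in I\subset\Z$, numbered from left to right. Each $S_i$ contains a
  nondecreasing sequence of knots $\{\xi^{(i)}_k\}_{k\in\Z}$, which tends to
  the left and right endpoints of $S_i$ as $k\to-\infty$ and $k\to\infty$,
  respectively.
\item[II)] The functions $\hat g_j$ are real-valued,
  $\sup_j\|c_j^{-1/2}\hat g_j\|_\infty<\infty$, and each set
  $I_j=\{i\in I:\hat g_j\text{ is not zero on }S_i\}$ is finite.
\item[III)] There are $N\in\N$, sets $J_i$ with
  $\{j:i\in I_j\}\subset J_i\subset J$, and bijections $\varphi_i:J_i\to\Z$
  such that
  \[
    \supp\hat g_j\subset\bigcup_{i\in I_j}
    \bigl[\xi^{(i)}_{\varphi_i(j)},\,\xi^{(i)}_{\varphi_i(j)+N}\bigr].
  \]
\item[IV)] For a family of scalars $a^{(i)}_{k,n}$, where $i\in I$, $k\in\Z$
  and $|n|<N$, the function $h_j$ is defined by
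  \[
    \hat h_j=\sum_{|n|<N}a^{(i)}_{\varphi_i(j),n}\,
    \hat g_{\varphi_i^{-1}(\varphi_i(j)+n)}
    \quad\text{on $S_i$ for }i\in I_j,
  \]
  and $\hat h_j=0$ elsewhere.
\end{enumerate}

If $I_j$ is empty, then $g_j=h_j=0$, and no restriction on the size of $c_j$ is
needed. Otherwise we put $i_-=\min I_j$, $i_+=\max I_j$, and
\[
  p_j'=\xi^{(i_-)}_{\varphi_{i_-}(j)-N},\quad
  p_j=\xi^{(i_-)}_{\varphi_{i_-}(j)},\quad
  q_j=\xi^{(i_+)}_{\varphi_{i_+}(j)+N},\quad
  q_j'=\xi^{(i_+)}_{\varphi_{i_+}(j)+2N}.
\]
Note that $p_j'\le p_j\le q_j\le q_j'$.

\begin{thm}[{\cite[Theorem~5.1]{CHL}}]\label{thm:dual}
In the setting \textup{I)--IV)}, suppose that
$\sum_{j\in J}c_j^{-1/2}\hat g_j=\chi_S$ a.e.\ and that
\begin{equation}\label{eq:length}
  \max\{q_j'-p_j,\;q_j-p_j'\}\le1/c_j .
\end{equation}
Suppose also that the family $\{a^{(i)}_{k,n}\}$ is bounded, that
$a^{(i)}_{k,0}=1$, and that
\begin{equation}\label{eq:coef}
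  \Bigl(\frac{c_l}{c_j}\Bigr)^{1/2}a^{(i)}_{\varphi_i(j),n}
  +\Bigl(\frac{c_j}{c_l}\Bigr)^{1/2}a^{(i)}_{\varphi_i(l),-n}=2
\end{equation}
whenever $j,l\in J_i$ and $n=\varphi_i(l)-\varphi_i(j)\in\{1,\dots,N-1\}$. Then
$\gsi$ and $\gsi[h]$ are dual frames for $\check L^2(S)$.
\end{thm}

\begin{proof}
Put $u_j=c_j^{-1/2}\hat g_j$ and $v_j=c_j^{-1/2}\hat h_j$. We first show that
\begin{equation}\label{eq:uv}
  \sum_{j\in J}\bigl(|u_j|^2+|v_j|^2\bigr)\in L^\infty(\R)
  \qquad\text{and}\qquad
  \sum_{j\in J}u_jv_j=\chi_S\quad\text{a.e.}
\end{equation}
Fix $i\in I$, identify $J_i$ with $\Z$ through $\varphi_i$, and drop the
superscript $(i)$. For $|l-j|<N$ let $b_{jl}=(c_l/c_j)^{1/2}a_{j,l-j}$. The
conditions on the coefficients say that $b_{jl}+b_{lj}=2$. One of $c_l/c_j$ and
$c_j/c_l$ is at most $1$, so $|b_{jl}|\le2+\|a\|_\infty$.

On $S_i$ we have $v_j=\sum_{|l-j|<N}b_{jl}u_l$ if $i\in I_j$, and $u_j=v_j=0$
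otherwise. Hence the $v_j$, like the $u_j$, are bounded independently of $i$
and $j$. Moreover, within $S_i$, the function $u_j$ vanishes outside
$[\xi_j,\xi_{j+N}]$ and $v_j$ vanishes outside $[\xi_{j-N},\xi_{j+2N}]$. On an
interval $(\xi_m,\xi_{m+1})$, therefore, at most $3N$ of the $v_j$ are nonzero,
and $u_j=0$ unless $m-N<j\le m$. This gives the first claim in~\eqref{eq:uv}.
For the second, let $j$ and $l$ run over these $N$ indices. Then, a.e.\ on
$(\xi_m,\xi_{m+1})$,
\[
  \sum_ju_jv_j=\sum_{j,l}b_{jl}u_ju_l
  =\sum_{j,l}\frac{b_{jl}+b_{lj}}2\,u_ju_l=\Bigl(\sum_ju_j\Bigr)^2=1 .
\]

Next, $\hat g_j$ is supported in $[p_j,q_j]$ and $\hat h_j$ in $[p_j',q_j']$.
By~\eqref{eq:length}, both intervals have length at most $2/c_j$.
Lemma~\ref{lem:bessel} with $\delta=2/c_j$ gives
\[
  \sum_{k\in\Z}\bigl(|\ip{f}{T_{c_jk}g_j}|^2+|\ip{f}{T_{c_jk}h_j}|^2\bigr)
  \le3\int_\R|\hat f|^2\bigl(|u_j|^2+|v_j|^2\bigr)\,d\gamma .
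\]
Summing over $j$ and using~\eqref{eq:uv}, we see that both systems are Bessel
sequences.

Finally, let $f_1,f_2\in\check L^2(S)$ and fix $j$. The function
$F=\hat f_1\hat g_j\in L^2(\R)$ is supported in $[p_j,q_j]$, an interval of
length at most $1/c_j$. By~\eqref{eq:planch}, its periodization has the Fourier
series
\[
  \sum_{m\in\Z}F(\cdot+m/c_j)=c_j\sum_{k\in\Z}\ip{f_1}{T_{c_jk}g_j}\,e_{c_jk},
\]
which converges in $L^2$ on bounded intervals. The terms with $m\ne0$ vanish
a.e.\ on $[q_j-1/c_j,\,p_j+1/c_j]$, and by~\eqref{eq:length} this interval
contains $\supp\hat h_j$. Taking the inner product with
$\hat f_2\overline{\hat h_j}$ and dividing by $c_j$ thus yields
\[
  \sum_{k\in\Z}\ip{f_1}{T_{c_jk}g_j}\ip{T_{c_jk}h_j}{f_2}
  =\int_\R\hat f_1\overline{\hat f_2}\,u_jv_j\,d\gamma .
\]
By~\eqref{eq:uv} and dominated convergence, the sum of these identities over
$j$ equals $\ip{f_1}{f_2}$. This is the duality relation. Taking $f_1=f_2$ and
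applying the Cauchy--Schwarz inequality shows that the reciprocal of a Bessel
bound for either system is a lower frame bound for the other.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM} D.~Barbieri, E.~Hern\'andez and A.~Mayeli,
Calder\'on-type inequalities for affine frames, arXiv:1706.06518.

\bibitem{BR} M.~Bownik and Z.~Rzeszotnik,
The spectral function of shift-invariant spaces on general lattices, in
\emph{Wavelets, Frames and Operator Theory}, Amer.\ Math.\ Soc., Providence,
2004, 49--59.

\bibitem{Chr} O.~Christensen,
\emph{An Introduction to Frames and Riesz Bases}, Birkh\"auser, Boston, 2003.

\bibitem{CHL} O.~Christensen, M.~Hasannasab and J.~Lemvig,
Explicit constructions and properties of generalized shift-invariant systems in
$L^2(\R)$, \emph{Adv.\ Comput.\ Math.}\ 43 (2017), 443--472. Statement numbers
refer to arXiv:1610.04067.

\bibitem{CK} O.~Christensen and R.~Y.~Kim,
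On dual Gabor frame pairs generated by polynomials,
\emph{J.\ Fourier Anal.\ Appl.}\ 16 (2010), 1--16.

\bibitem{CS} C.~K.~Chui and X.~Shi,
Inequalities of Littlewood--Paley type for frames and wavelets,
\emph{SIAM J.\ Math.\ Anal.}\ 24 (1993), 263--277.

\bibitem{DGM} I.~Daubechies, A.~Grossmann and Y.~Meyer,
Painless nonorthogonal expansions,
\emph{J.\ Math.\ Phys.}\ 27 (1986), 1271--1283.

\bibitem{FL} H.~F\"uhr and J.~Lemvig,
System bandwidth and the existence of generalized shift-invariant frames,
\emph{J.\ Funct.\ Anal.}\ 276 (2019), 563--601.

\bibitem{HLW} E.~Hern\'andez, D.~Labate and G.~Weiss,
A unified characterization of reproducing systems generated by a finite family,
II, \emph{J.\ Geom.\ Anal.}\ 12 (2002), 615--662.

\bibitem{Lem} J.~Lemvig,
Constructing pairs of dual bandlimited framelets with desired time
localization, \emph{Adv.\ Comput.\ Math.}\ 30 (2009), 231--247.

\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan,
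Hilbert's inequality, \emph{J.\ London Math.\ Soc.}\ (2) 8 (1974), 73--82.

\bibitem{RS} A.~Ron and Z.~Shen,
Generalized shift-invariant systems,
\emph{Constr.\ Approx.}\ 22 (2005), 1--45.

\bibitem{VV} J.~T.~van Velthoven and F.~Voigtlaender,
Wavelet orthonormal bases for nonexpansive dilations, arXiv:2609.08746.

\end{thebibliography}
\end{document}
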